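# Born–Infeld Deformation of the Noncommutative ABJM Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper we construct a Born–Infeld type extension of the ABJM theory on noncommutative spacetime, to all orders in the inverse membrane tension. It is gauge invariant and keeps all twelve supercharges for any number of branes. For one brane on ordinary spacetime it is the complete supermembrane action. We determine the freedom in this extension and carry out the Higgs mechanism to all orders. The analysis is classical and uses formal power series.

## 1 Introduction

At low energies, $N$ M2-branes on $\mathbb C^4/\mathbb Z_k$ are described by the ABJM theory, a $U(N)_k\times U(N)_{-k}$ Chern–Simons-matter theory with $\mathcal N=6$ supersymmetry [1, 2]. A large expectation value for one scalar turns it into the super-Yang–Mills theory of $N$ D2-branes [3, 4].

Background fields can make a brane worldvolume noncommutative [5]. Faizal [6] deformed the ABJM theory by a star product in $\mathcal N=1$ superspace, and obtained a deformed super-Yang–Mills theory from the Higgs mechanism. The $\mathcal N=6$ supersymmetry of the Moyal deformation was later verified in [7], and much more general star products are now available for gauge theories [8]. These constructions change the product in the low energy action. They do not supply the non-linear terms caused by a finite membrane tension. It was asked in [6] whether such terms can be added, giving a Born–Infeld type action for the matter fields with unchanged Chern–Simons terms.

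Partial answers are known on ordinary spacetime. Sasaki [9] wrote the bosonic action for $U(1)\times U(1)$, and bosonic actions for several branes were proposed in [10–12]. For the BLG theory the first correction was found in [13], and its supersymmetry was examined in [14]. All-order deformations have been studied for maximal super-Yang–Mills theory [15, 16]. We know of no earlier supersymmetric Born–Infeld extension of the non-abelian ABJM theory to all orders, even on ordinary spacetime.

Here we prove that one exists. Write the tension as $k/2\pi\ell^3$. *For all $N$ and $k$ and every constant noncommutativity $B^{\mu\nu}$, there is an action*

$$
\frac{k}{2\pi}S,\qquad S=S_0+\ell^3S_3+\ell^6S_6+\cdots, \tag{1}
$$

*with the following properties.*

1. *$S_0$ is the noncommutative ABJM action. Each $S_{3n}$, $n\ge1$, is a finite sum of single traces of star products of at least $2n+2$ covariant fields. The Chern–Simons terms and the gauge transformations are not corrected.*
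2. *$S$ is invariant under $SU(4)$ and under twelve supersymmetries, which close on translations up to gauge transformations and field equations.*
3. *For $B=0$ it is Lorentz invariant, and on diagonal matrices it equals the sum of $N$ gauged supermembrane actions, including all fermionic terms.*
4. *Among such expressions, with coefficients independent of $N$ and $B$, the term $S_3$ is unique up to field redefinitions. The freedom at higher orders consists of D-terms, and there are exactly three at order $\ell^6$.*
5. *The Higgs vacuum is exact. It gives a noncommutative $U(N)$ super-Yang–Mills theory with corrections that preserve twelve supercharges and leave the quadratic action unchanged.*

The argument is not special to the membrane. It extends every Lorentz and $SU(4)$ invariant supersymmetric higher derivative interaction of the abelian matter fields to all $N$.

We use the antifield approach to deformations [17], with ghosts for rigid symmetries [18]. The description of supersymmetric deformations by supertranslation cohomology is taken from [15]. First order deformations of superconformal theories were classified through their multiplets in [19]. The new step is to show, by the Casselman–Osborne argument [20], that traces which vanish for commuting fields carry no obstruction at any order.

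## 2 ABJM Theory in the Antifield Formalism

We start from the undeformed action,

$$
S_0=\int d^3x\,\mathrm{Tr}\Big[\tfrac12\epsilon^{\mu\nu\rho}\big(A_\mu\partial_\nu A_\rho+\tfrac{2i}{3}A_\mu A_\nu A_\rho\big)-(A\to\tilde A)-D_\mu Z^ID^\mu\bar Z_I+i\bar\psi^I\gamma^\mu D_\mu\psi_I-V\Big]. \tag{2}
$$

Here $I=1,\dots,4$, the metric is mostly plus, and $D_\mu Z=\partial_\mu Z+iA_\mu Z-iZ\tilde A_\mu$. The Yukawa and sextic terms are collected in $V$, which vanishes for $N=1$.

The supersymmetry variation $\delta_0$ of each field is a gauge covariant sum of matrix products, and $\delta_0S_0=0$ [2]. We take its twelve parameters $\lambda$ to be commuting. On free on-shell fields, $\delta_0=\lambda Q$ squares to $\xi^\mu\partial_\mu$, where $\xi^\mu$ is proportional to $\bar\lambda\gamma^\mu\lambda$. By a *singlet* we mean an invariant of both the Lorentz group and $SU(4)$.

Now introduce ghosts $c,\tilde c$, an antifield $\Phi^*$ for each field $\Phi$ in (2), and antifields $c^*,\tilde c^*$. The antifield number is one for $\Phi^*$ and two for $c^*,\tilde c^*$. The ghost number is minus the antifield number on these, and is one for $c,\tilde c,\lambda$. The dimensions are

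$$
[Z]=\tfrac12,\quad[\psi]=[A]=1,\quad[c]=0,\quad[\Phi^*]=3-[\Phi],\quad[c^*]=3,\quad[\lambda]=-\tfrac12 .
$$

The *weight* $w$ of a functional is the dimension of its integrand minus three. Weights add under the antibracket $(\,,)$.

A *letter* is a covariant derivative, of any order, of a matter field, a field strength or an antifield. The bifundamental letters are *matter letters*. A *word* is the trace of a product of letters allowed by the gauge indices. We treat words as formal cyclic symbols. An identity between words is the same as an identity valid for all $N$, because any word can be isolated by substituting sufficiently large matrix units.

Let $\mathcal I_L$ be spanned by integrals of words with at least $L$ letters, at least two of which are matter letters. The coefficients are polynomials in $\lambda$. The antibracket joins two traces into one, so

$$
(\mathcal I_L,\mathcal I_{L'})\subset\mathcal I_{L+L'-2}. \tag{3}
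$$

At fixed weight and ghost number these spaces are finite dimensional. Indeed, a unit of antifield number costs dimension at least $3/2$, while the compensating $\lambda$ returns only $1/2$. All filtrations below are therefore finite. By averaging, solutions of our linear equations with real singlet sources can be chosen to be real singlets.

Let $\pi$ denote evaluation at $N=1$, which preserves the antibracket. Put

$$
\mathcal I^{\rm ab}_L=\pi\mathcal I_L,\qquad \mathcal C_L=\mathcal I_L\cap\ker\pi .
$$

Every neutral monomial containing matter letters can be ordered into a word. So $\mathcal I^{\rm ab}_L$ is the full analogue of $\mathcal I_L$ for the abelian theory.

Gauge symmetry and supersymmetry are both encoded in the master equation [18],

$$
\tfrac12(\mathbb S,\mathbb S)=\mathcal P,\qquad(\mathcal P,\,\cdot\,)=\xi^\mu\partial_\mu . \tag{4}
$$

Note that $\mathcal P$ has zero bracket with every translation invariant functional. We look for solutions of ghost number zero of the form $\mathbb S=\mathbb S_g+\mathbb S_m$, with $\mathbb S_m\in\mathcal I_2$.

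The part $\mathbb S_g$ is fixed. It contains the antifield terms generating $X\to-cX+X\tilde c$ on the bifundamental fields, and the Chern–Simons master actions generating

$$
\mathbb A\to-(d-\iota_\xi)\mathbb A-\mathbb A^2
$$

and its analogue for $\tilde{\mathbb A}$. Here $\mathbb A$ is the sum of $c$, the one-form $iA$, and suitably normalised duals of $A^*$ and $c^*$. Since $(d-\iota_\xi)^2=-\xi^\mu\partial_\mu$, the pure gauge sector solves (4). The remainder $\frac12(\mathbb S_g,\mathbb S_g)-\mathcal P$ is the element of $\mathcal I_2$ which generates $-\xi^\mu D_\mu$ on the matter fields. The ghosts act on words by a gauge transformation, so $(\mathbb S_g,\cdot\,)$ preserves every $\mathcal I_L$.

In $\mathbb S_m$ the degree in $\lambda$ equals the antifield number. Thus a solution contains a gauge invariant action $S$, a term $\int\mathrm{Tr}\,\Phi^*\delta\Phi$, and terms of higher degree. At first order in $\lambda$, equation (4) says that $\delta S=0$. At second order it says that $\delta^2=\xi^\mu\partial_\mu$ up to gauge transformations and field equations.

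To solve (4) we need the cohomology of the ordinary antifield differential $s$ of $S_0$. On words, $s$ replaces $\Phi^*$ by the field equation and $c^*$ by the Noether identity. Let $\Sigma$ be the span of $Z^I,\psi_I$ and their derivatives, modulo the free field equations, and let $\bar\Sigma$ be its conjugate. For $L=2r$ define

$$
M_L=(\Sigma\otimes\bar\Sigma)^{\otimes r}/\mathbb Z_r,\qquad M_L^{\rm ab}=\mathrm{Sym}^r\Sigma\otimes\mathrm{Sym}^r\bar\Sigma,\qquad M_L=M_L^{\rm ab}\oplus C_L . \tag{5}
$$

Here $M_L^{\rm ab}$ is embedded by the graded symmetrised trace, and $C_L$ consists of the traces which vanish for commuting fields. For odd $L$ all three spaces are zero. We write $P_\mu$ for the total derivative.

*For $L\ge3$, the cohomology of $s$ on $\mathcal I_L/\mathcal I_{L+1}$ lies at antifield number zero, and*

$$
H(s,\mathcal I_L/\mathcal I_{L+1})=(M_L/PM_L)\otimes\mathbb C[\lambda]. \tag{6}
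$$

*The same holds with $(\mathcal I,M)$ replaced by $(\mathcal I^{\rm ab},M^{\rm ab})$ or by $(\mathcal C,C)$.*

To see this, suppress $\lambda$ and work modulo longer words. Then covariant derivatives commute and $s$ is linear. So the quotient is $E/PE$, where $E$ is the complex of linearised words of length $L$. There are no further relations, as one sees by keeping the terms of order $L$ in the fields and integrating by parts until one matter letter has no derivatives. The same integration by parts shows that $E$ is a free module over $\mathbb C[P_0,P_1,P_2]$. Imposing cyclicity only selects a graded direct summand, and so preserves freeness.

For a single gauge letter the complex is exact, since

$$
c^*\mapsto\partial_\mu A^{*\mu},\qquad A^{*\mu}\mapsto\epsilon^{\mu\nu\rho}F_{\nu\rho}
$$

up to normalisation, and the Bianchi identity generates all relations among the derivatives of $F$. For a matter letter, the wave and Dirac operators are injective on polynomials in $\partial_\mu$, with cokernel $\Sigma$ or $\bar\Sigma$. By the Künneth formula, $E$ is therefore a finite free resolution of $M_L$. Equation (6) follows if $M_L$ is itself free, because the resolution then splits.

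Write each null momentum as $u^\alpha u^\beta$. Then $\Sigma$ and $\bar\Sigma$ are sums of copies of the even and odd parts of $\mathbb C[u^1,u^2]$. So $M_L$ is a direct summand of a sum of copies of the polynomial ring in two vectors $u^1,u^2\in\mathbb C^L$, on which

$$
P^{\alpha\beta}=u^\alpha\cdot u^\beta .
$$

Consider the locus $P=0$. A non-zero null vector $u^1$ has $L-1$ parameters. On its orthogonal complement the quadratic form has rank $L-2\ge1$, so $u^2$ has $L-2$ parameters. The part with $u^1=0$ has dimension $L-1$. Hence the locus has dimension $2L-3$, and the three $P^{\alpha\beta}$ form a regular sequence. A polynomial ring is free over a homogeneous regular sequence, which proves (6).

The abelian case is identical, with permutations in place of cyclic shifts. The case of $\mathcal C$ follows from the long exact sequence of $\pi$ and the splitting (5).

Induction on the length now gives, for $L\ge3$,

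$$
R\in\mathcal I_L,\quad sR=0,\quad\text{antifield number}>0\quad\Longrightarrow\quad R\in s\,\mathcal I_L , \tag{7}
$$

and likewise for $\mathcal I_L^{\rm ab}$.

This lets us complete a supersymmetric action to a solution of (4). Suppose the error $R=\frac12(\mathbb S,\mathbb S)-\mathcal P$ lies in $\mathcal I_3$ and starts at degree $m\ge2$ in $\lambda$. The Jacobi identity gives $(\mathbb S,R)=0$, so the leading part of $R$ is $s$-closed. Its antifield number is $m-1>0$, so it equals $sT$ by (7). Replacing $\mathbb S$ by $\mathbb S-T$ moves the error to a higher degree.

For the ABJM theory we start with $\mathbb S_g$, the matter part of (2), and $\int\mathrm{Tr}\,\Phi^*\delta_0\Phi$. We add the term $\lambda^2\psi^*\bar\psi^*$ of the free multiplet, which records that its algebra closes by the Dirac equation. The error then has no two-letter part. The only remaining candidate has the form $\lambda^3Z^*\psi^*$ without derivatives, and no such term is closed under the free differential. Thus the completion applies and gives a singlet solution $\mathbb S_0$ of weight zero. We put

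$$
\hat s=(\mathbb S_0,\,\cdot\,).
$$

This operator squares to zero on functionals and preserves $\mathcal I_L$ and $\mathcal C_L$.

## 3 Deformed ABJM Theory

In this section we deform both the product and the action. For the product we take

$$
f\star g=f\exp\Big(\tfrac i2\overleftarrow\partial_\mu B^{\mu\nu}\overrightarrow\partial_\nu\Big)g . \tag{8}
$$

It is associative, $\partial_\mu$ obeys the Leibniz rule, and $\int\mathrm{Tr}$ is cyclic. Identities between words use nothing else. Hence every solution of (4) in terms of words gives a gauge invariant and supersymmetric theory for all $N$ and $B$, once products are read as star products.

The product of [6] also has a mixed term $A^{\mu a}(\partial_\mu f\,D_ag-D_af\,\partial_\mu g)$, where $D_a$ is the super-derivative. We omit it because it violates the Leibniz rule for $D_a$, which is needed for gauge covariance. At first order the violation is proportional to

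$$
A^{\mu a}\gamma^\nu_{ab}\,(\partial_\mu f\,\partial_\nu g-\partial_\nu f\,\partial_\mu g).
$$

This vanishes only if $\gamma^\mu A^\nu=\gamma^\nu A^\mu$. Contracting with $\gamma_\mu$ gives $A^\nu=-\gamma^\nu\gamma_\mu A^\mu$, and a second contraction then gives $A^\nu=0$.

Next we deform the action for $N=1$. Take the flat space supermembrane [21] in static gauge, with $\kappa$-symmetry fixed by the projector of the flat brane [22, 23]. It depends on eight scalars, only through their first derivatives, and on eight fermions. It is invariant under $SO(1,2)\times Spin(8)$ and under the sixteen supersymmetries which leave the flat brane invariant. After subtracting a constant, it is a series in $\ell^3$ whose $n$-th term has $2n+2$ fields and weight $3n$. The $n$-th term of its supersymmetry variation has $2n+1$ fields. The terms with $n=0$ are those of the free multiplet.

Under $SU(4)\times U(1)\subset Spin(8)$ these fields become $Z^I$ and $\psi_I$, and twelve of the supersymmetries are neutral. Replace $\partial_\mu$ by $D_\mu$ in the action and in these twelve variations, and add the Chern–Simons terms $S_{CS}$ of (2). This gives

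$$
\begin{aligned}
S^{\rm ab}&=S_{CS}-\frac1{\ell^3}\int d^3x\Big(\sqrt{-\det(\eta_{\mu\nu}+\ell^3g_{\mu\nu})}-1\Big)+\text{fermions},\\
g_{\mu\nu}&=D_\mu Z^ID_\nu\bar Z_I+D_\nu Z^ID_\mu\bar Z_I ,
\end{aligned}\tag{9}
$$

whose bosonic part is the action of [9].

The variation of the matter terms now fails to vanish only through commutators of covariant derivatives. After integration by parts it is $\int\omega\wedge(F-\tilde F)$, with $\omega$ a gauge invariant one-form. We cancel it by setting $\delta A=\delta\tilde A=-\omega$, which does not change $D_\mu$. At order $\ell^0$ we choose this to be the abelian ABJM variation.

Thus (4) holds through first order in $\lambda$, at every order in $\ell$. Start from $\pi\mathbb S_0$ and apply the completion of Section 2 at the orders $\ell^3,\ell^6,\dots$ in turn. By (3), the error at order $\ell^{3n}$ lies in $\mathcal I^{\rm ab}_{2n+2}$. So (7) gives a solution

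$$
\mathbb S^{\rm ab}=\pi\mathbb S_0+\sum_{n\ge1}\ell^{3n}\,\mathbb S^{\rm ab}_{3n},\qquad\mathbb S^{\rm ab}_{3n}\in\mathcal I^{\rm ab}_{2n+2}. \tag{10}
$$

We now pass to arbitrary $N$. Any ordering of the letters in (10) solves (4) up to terms which vanish for commuting fields. So we need the cohomology of $\hat s$ on $\mathcal C_L$.

For a module $M$ of the supersymmetry algebra, consider the operator $\lambda Q$ on $(M/PM)\otimes\mathbb C[\lambda]$. Let $H^q(M)_w$ be the singlet part of its cohomology at degree $q$ in $\lambda$ and weight $w$. The cochains involve operators of dimension $w+3+q/2$. On $\mathcal C_L/\mathcal C_{L+1}$ we have $\hat s=s+\lambda Q+O(\lambda^2)$. Filtering by the degree in $\lambda$ and using (6), we get

$$
H^q(\hat s,\mathcal C_L/\mathcal C_{L+1})_w=H^q(C_L)_w , \tag{11}
$$

where $q$ on the left is the ghost number and only singlets are kept.

*For all $L\ge3$ and all integers $w\ge1$,*

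$$
H^q(C_L)_w=0\qquad(q\ne0). \tag{12}
$$

*Moreover, $H^0(C_L)_w=0$ for $w\le3$. For $w\ge5$, the map $\mathcal O\mapsto Q^{12}\mathcal O$ identifies the singlet superconformal primaries of dimension $w-3$ in $C_L$ with $H^0(C_L)_w$.*

The proof uses the superconformal symmetry of the free fields. The spaces $\Sigma$ and $\bar\Sigma$ are the unitary singleton modules of $\mathfrak g=osp(6|4)$ [24]. So $C_L$ is a direct sum of irreducible modules, each free over $\mathbb C[P]$. Let $M$ be one of them. Let its primary have dimension $\Delta$, spin $j$ and $SO(6)$ highest weight $h_1\ge h_2\ge|h_3|$. Every letter has dimension at least $\frac12$ and $SO(6)$ weights $\pm\frac12$, and $C_L\neq0$ requires $L\ge4$. Therefore

$$
\Delta\ge2,\qquad\Delta\ge h_1 . \tag{13}
$$

The second inequality holds for every weight vector in $M_L$.

Let $\mathfrak t$ be the algebra spanned by $Q$ and $P$. The complex computing $H^*(\mathfrak t,M)$ contains $\lambda$ and three anticommuting translation ghosts of dimension $-1$. As $M$ is free over $\mathbb C[P]$, the translation part has cohomology $M/PM$, in top degree only. Hence $H^q(M)_w$ is the space of singlets of dimension $w$ in $H^{q+3}(\mathfrak t,M)$.

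We now use the argument of [20]. With $U$ the enveloping algebra of $\mathfrak g$,

$$
H^*(\mathfrak t,M)=\mathrm{Ext}^*_U(U/U\mathfrak t,\,M).
$$

A central element $z\in U$ acts on this space in the same way through either argument. Through the second, it acts by its eigenvalue on $M$. Modulo $U\mathfrak t$ it equals a polynomial in the Lorentz, $SO(6)$ and dilatation generators, and through the first argument it acts by this polynomial. On a singlet of dimension $w$, the result is the eigenvalue of $z$ on the module $V_w$ generated by a singlet of dimension $w$ annihilated by $Q$ and $P$. So $H^q(M)_w$ can be non-zero only if all central elements agree on $M$ and $V_w$.

By the Harish-Chandra theorem for $osp(6|4)$ [25], for each $m\ge1$ there is a central element with eigenvalue

$$
\alpha_1^{2m}+\alpha_2^{2m}-\beta_1^{2m}-\beta_2^{2m}-\beta_3^{2m},
$$

where $(\alpha|\beta)$ is the highest weight shifted by the Weyl vector. Choose the positive roots so that they annihilate the highest weight primary. Its weight is then $(j-\Delta,-j-\Delta\,|\,h_1,h_2,h_3)$, and the Weyl vector is $(-1,-2\,|\,2,1,0)$. Up to signs and order,

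$$
(\alpha_1,\alpha_2)=(\Delta+j+2,\ \Delta-j+1),\qquad(\beta_1,\beta_2,\beta_3)=(h_1+2,\ h_2+1,\ |h_3|).
$$

For $V_w$ we set $j=h_i=0$ and $\Delta=-w$, since an inner automorphism reverses the dilatation. Equality of all the power sums gives an equality of multisets,

$$
\{\alpha_1,\ |\alpha_2|,\ 2,\ 1,\ 0\}=\{|w-1|,\ |w-2|,\ \beta_1,\ \beta_2,\ \beta_3\}. \tag{14}
$$

First let $w\ge5$. Then $w-1$ and $w-2$ exceed two. Since $\alpha_1>|\alpha_2|$, equation (14) forces $\alpha_1=w-1$, $|\alpha_2|=w-2$ and $h_i=0$. The relation $\alpha_1+\alpha_2=2\Delta+3>1$ makes $\alpha_2$ positive. So $j=0$ and $\Delta=w-3$.

The module freely generated from this primary by $Q$ and $P$ is irreducible. Indeed, a proper submodule would contain a primary of larger dimension obeying (14), which we have just excluded. Thus $M/PM$ is the exterior algebra on the twelve $Q$'s. For one supercharge, the map $\lambda^n\mapsto\lambda^{n+1}Q$ leaves only $Q$ in cohomology. For twelve it leaves only $Q^{12}\mathcal O$, at $q=0$.

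Now let $1\le w\le4$. By (13), $\alpha_1\ge4$, so $\alpha_1$ must equal one of the $\beta_i$. Also $\alpha_1\ge\beta_1$ by (13). Hence $\alpha_1=\beta_1$, which means $j=0$ and $\Delta=h_1$. Then $\alpha_2=\Delta+1\ge3$ and $\alpha_2\ge\beta_2>\beta_3$. So (14) leaves two possibilities.

The first is $\alpha_2=\beta_2$, that is, $h_1=h_2=\Delta$. Every letter in the highest weight primary must then be an undifferentiated scalar with $h_1=h_2=\frac12$. There is one such letter in $\Sigma$ and one in $\bar\Sigma$, say $Z^1$ and $\bar Z_4$. The primary is therefore $\mathrm{Tr}\,(Z^1\bar Z_4)^{L/2}$. This does not vanish for commuting fields, so it does not lie in $C_L$.

The second is $w=4$ and $\Delta=h_1=2$. The two supercharges which raise $h_1$ annihilate the highest weight primary, since otherwise they would produce a vector violating (13). On $M/PM$ the supercharges anticommute, so any product of eleven annihilates this primary. By $SO(6)$ symmetry it annihilates all the primaries. Thus $M/PM$ has no operator of dimension above $7$. A cochain of weight four needs dimension $7+q/2$, so $q=0$. This proves (12) and the statements following it.

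Filtering by length, we obtain from (11) and (12), for $L\ge3$ and $w\ge1$,

$$
H^q(\hat s,\mathcal C_L)_w=0\quad(q\ne0),\qquad\dim H^0(\hat s,\mathcal C_L)_w=\sum_{L'\ge L}\dim H^0(C_{L'})_w . \tag{15}
$$

This gives the general extension result.

*Let $\pi\mathbb S_0+\sum_{w\ge1}\ell^w\mathbb S^{\rm ab}_w$ be any solution of (4) in which $\mathbb S^{\rm ab}_w\in\mathcal I_3^{\rm ab}$ is a singlet of weight $w$. Then there is a singlet solution*

$$
\mathbb S=\mathbb S_0+\sum_{w\ge1}\ell^w\,\mathbb S_w,\qquad\mathbb S_w\in\mathcal I_3,\qquad\pi\mathbb S_w=\mathbb S_w^{\rm ab}. \tag{16}
$$

Suppose the terms below order $w$ have been found. Choose any singlet $T$ of weight $w$ and ghost number zero with $\pi T=\mathbb S^{\rm ab}_w$. The error at order $\ell^w$ is

$$
R=\hat sT+\tfrac12\sum_{0<w'<w}(\mathbb S_{w'},\mathbb S_{w-w'}).
$$

The abelian master equation gives $\pi R=0$. The Jacobi identity and the lower order equations give $\hat sR=0$. Since $R$ has ghost number one, (15) gives $R=\hat sT'$ with $T'\in\mathcal C_3$. Then $\mathbb S_w=T-T'$ solves the equation at this order and has the required image under $\pi$. Each step is a finite system of linear equations.

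For the membrane (10), only the orders $w=3n$ occur. By (3) and (15) we can take $T,R,T'\in\mathcal I_{2n+2}$ at each step. Reading all products as (8), we obtain the action (1) with properties 1 and 2. For $B=0$, a single trace of diagonal matrices is a sum of $N$ abelian terms, which gives property 3.

It remains to find the freedom in (1). Two extensions of (10) which agree below order $3n$ differ at that order by a cocycle in $\mathcal C_{2n+2}$. An exact cocycle is removed by a canonical transformation, which acts on $S$ as a covariant field redefinition. Conversely, any cocycle may be added and the recursion continued. So the free parameters at order $\ell^{3n}$ are counted by (15) with $L=2n+2$ and $w=3n$.

For $n=1$ there are none. Since $H^0(C_4)_3=0$, the on-shell quartic vertex of $S_3$ also has no component in $C_4$. It is therefore the symmetrised trace of the abelian vertex,

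$$
S_3=\int d^3x\ \mathrm{STr}_\star\Big[\tfrac14g_{\mu\nu}g^{\mu\nu}-\tfrac18(g^\mu{}_\mu)^2\Big]+\cdots . \tag{17}
$$

The average is over the orderings in which $Z$ and $\bar Z$ alternate. The dots stand for fermionic terms, longer words, and terms vanishing by the free field equations.

For $n\ge2$ there is one parameter for each independent singlet primary $\mathcal O$ of dimension $3n-3$ in the spaces $C_L$ with $L\ge2n+2$. The corresponding invariant begins with the D-term $\int Q^{12}\mathcal O$. For $n=2$, the operator $\mathcal O$ consists of six undifferentiated scalars. Its indices can be contracted by the six permutations of three objects, and these form four orbits under the cyclic symmetry of the trace. The four operators are primary, having the lowest dimension in $M_6$. All become $(Z^I\bar Z_I)^3$ for commuting fields. So there are exactly three parameters at order $\ell^6$, and property 4 follows.

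## 4 Higgs Mechanism

We now expand (1) around

$$
Z^I=v\,\delta^I_4\,\mathbf 1,\qquad v>0, \tag{18}
$$

with all other fields zero. This breaks the gauge group to its diagonal subgroup.

On (18), any product of letters equals its abelian value times the unit matrix. A constant scalar solves the field equations of (9) and is annihilated by its supersymmetry variations. Hence (18) is a vacuum preserving all twelve supercharges, for every $B$ and to all orders in $\ell$. The same argument, applied entry by entry, covers every constant diagonal $Z^I$.

The corrections also leave the quadratic action unchanged. Constants are central for the star product, so the expansion of $S_{3n}$ consists of single traces of fluctuations. A trace of one or two fluctuations has only one cyclic ordering, and is therefore determined by its abelian image. For $n\ge1$ that image has at least four factors of $DZ$, $D\bar Z$ or fermions, each of which vanishes on (18). So $S_{3n}$ is at least cubic in the fluctuations.

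The broken gauge transformations shift the anti-Hermitian part of $Z^4$, and we use them to remove it. We write

$$
a=\tfrac12(A+\tilde A),\quad b=\tfrac12(A-\tilde A),\quad Z^4=v+\frac{X^7}{2v},\quad Z^i=\frac{X^i+iX^{i+3}}{2v},\quad\psi=\frac\chi v,
$$

with $i=1,2,3$ and Hermitian $X^1,\dots,X^7$. From now on $F$ is the field strength of $a$. Then

$$
S=\int d^3x\,\mathrm{Tr}\Big[\epsilon^{\mu\nu\rho}\big(b_\mu\star F_{\nu\rho}+\tfrac{2i}3b_\mu\star b_\nu\star b_\rho\big)-4v^2\,b_\mu\star b^\mu\Big]+\cdots,
$$

where every omitted term containing $b$ is at least cubic in the fluctuations. So the equation for $b$ has a unique solution by iteration in the number of fields,

$$
b^\mu=\frac1{8v^2}\epsilon^{\mu\nu\rho}F_{\nu\rho}+\cdots .
$$

Substitution produces the term $-\mathrm{Tr}\,F_{\mu\nu}\star F^{\mu\nu}/8v^2$. Restoring the factor $k/2\pi$, we find

$$
g_{YM}^2=\frac{4\pi v^2}{k}, \tag{19}
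$$

with no correction at any order in $\ell$.

At $\ell=0$, the limit $v\to\infty$ with $g_{YM}$ fixed gives the $\mathcal N=8$ super-Yang–Mills action for every $N$ [3, 4]. This is an identity between words, so it holds with star products, as in [6]. Dimensional analysis then fixes the form of the full reduced action,

$$
\frac k{2\pi}S_{\rm red}=S^\star_{SYM}+\frac1{g_{YM}^2}\sum_{n,d}\ell^{3n}\,v^{2(4+3n-d)}\int d^3x\ \mathcal O^\star_{n,d}. \tag{20}
$$

Here $\mathcal O^\star_{n,d}$ is a single trace of at least three covariant fields. Its dimension is $d$, counted with $[X]=1$ and $[\chi]=\frac32$, and $d\ge5$ when $n=0$.

Each supersymmetry, followed by a compensating gauge transformation, preserves our gauge. Eliminating $b$ by its own field equation preserves invariance of the action. So (20) has noncommutative $U(N)$ gauge symmetry and twelve supersymmetries to all orders. This is property 5.

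The Born–Infeld form is explicit for $B=0$ and diagonal bosonic fields, where the abelian computation of [9, 26] applies to each entry. Put $b_\mu=t_\mu/4v^2$, and let $v\to\infty$ with $g_{YM}$ and $\kappa^2=\ell^3/2v^2$ fixed. Define

$$
G_{\mu\nu}=\eta_{\mu\nu}+\kappa^2\partial_\mu X\cdot\partial_\nu X,\qquad f^\mu=\tfrac12\epsilon^{\mu\nu\rho}F_{\nu\rho}.
$$

Then (9), multiplied by $k/2\pi$, gives

$$
g_{YM}^2\,\mathcal L=t_\mu f^\mu-\frac1{\kappa^2}\Big(\sqrt{-\det G}\,\sqrt{1+\kappa^2G^{\mu\nu}t_\mu t_\nu}-1\Big).
$$

We eliminate $t_\mu$ and use $\det(G+\kappa F)=\det G+\kappa^2G_{\mu\nu}f^\mu f^\nu$. The result is

$$
\mathcal L=-\frac1{g_{YM}^2\kappa^2}\Big(\sqrt{-\det(G_{\mu\nu}+\kappa F_{\mu\nu})}-1\Big),
$$

which is the D2-brane Lagrangian with $\kappa=2\pi\alpha'$. For non-commuting fields, (20) holds at every finite $v$. We have not shown that its commutator terms stay finite when $v\to\infty$ at fixed $\kappa$.

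## 5 Conclusion

We have shown that the noncommutative ABJM theory has a Born–Infeld type extension to all orders, with its gauge symmetry and twelve supercharges intact. This answers the question raised in [6]. The reason is representation theoretic: only the half-BPS multiplets of $\mathrm{Tr}\,(Z^1\bar Z_4)^r$ could carry an obstruction, and these are already seen by a single membrane, for which the action exists. The Higgs mechanism extends to the full action, with the noncommutative super-Yang–Mills theory as its leading term.

The construction is a recursion. We have not obtained a closed form, or studied convergence and quantum corrections. Supersymmetry and the single membrane do not fix the D-terms, so further input is needed to select those realised in M-theory. It will be interesting to see whether a finite D2-brane limit at fixed $\alpha'$ determines the three parameters at order $\ell^6$. The action could also be used to study corrections to configurations of M2-branes ending on M5-branes.
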